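# A SHORT PROOF OF THE ORACLE PROPERTY OF SIMPLE SMOOTH BACKFITTING

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the uniform expansion that Mammen and Park obtained for their smooth backfitting estimate in additive models. The proof works with partial residuals and needs only Taylor expansions and variance bounds. We also show that a ratio in the original definition of the estimate has a pole near the boundary. Once this ratio is truncated, the expansion holds on the whole support under the original assumptions.

**1. Introduction.** An additive model describes a regression function of several covariates as a sum of functions of one covariate each. An estimate of one of these functions has the oracle property if, to first order, it behaves like a smoother that is given the other functions. Mammen and Park [7] constructed a backfitting estimate that has the oracle property of local linear smoothing, although it updates only function values and no slopes. Their main result, Theorem 2.1 in [7], is an expansion of the estimate with a uniform error of order $o_p(n^{-2/5})$.

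In this paper we give a simpler proof of this expansion. One correction to the definition of the estimate is needed. The formulas in [7] divide by an empirical second moment of a boundary kernel, and this moment changes sign. We show that, for the usual kernels, the resulting pole makes an integral in the definition diverge. We therefore truncate the ratio in question at a level that tends to infinity. This affects the formulas only next to the points where the second moment of the kernel vanishes. The assumptions, the terms of the expansion and the uniformity up to the boundary are those of [7].

Backfitting was studied by Buja, Hastie and Tibshirani [1], and smooth backfitting was introduced by Mammen, Linton and Nielsen [6]. The theory in [6] rests on alternating projections. Mammen and Yu [8] discuss such estimates as solutions of integral equations of the second kind. For the local linear estimate of [6], Hiabu, Mammen and Meyer [3] simplify the theory by treating the estimate as an orthogonal projection of the data, and Huang and Yu [4] bring it into the form of classical backfitting. A recent uniform expansion for that estimate is given by Kim and Choi [5]. The estimate of [7] is not defined by a projection, and the only proof of its expansion that we know is the original one. That proof expands the marginal smoother and the backfitting operator separately to second order, and then cancels terms. It controls the noise by truncation of the errors and an exponential inequality. Finally, it applies Theorems 2 and 3 of [6], in a version without their symmetry assumption whose proof is not written out.

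As in [6] and [7], we insert the claimed expansion into the backfitting equations and bound what is left over. Three things make this short. First, we subtract before we smooth, so that the terms which cancel in [7] never arise. The partial residuals used for this already occur in the heuristic discussion at the end of Section 2 of [7]. Second, the equations are inverted by a single variance identity, together with an inequality of the type of Lemma 1 in Stone [10], which we prove in one line. This replaces the theorems of [6]. Third, a crude Sobolev-type bound for kernel averages is sufficient, and it requires only second moments. No result from the literature on backfitting is used.

Section 2 defines the estimate and states the results. Section 3 contains the assumptions and the proofs.

**2. The estimate and its expansion.** We observe

$$
Y^i=m_0+m_1(X_1^i)+\cdots+m_d(X_d^i)+\varepsilon^i,\qquad i=1,\ldots,n. \tag{2.1}
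$$

The vectors $X^i$ are i.i.d. with values in a product $I=I_1\times\cdots\times I_d$ of compact intervals. Their density is $p$, with marginals $p_j$ and $p_{jk}$. The errors are i.i.d., centered and independent of the covariates, and $Em_j(X_j^i)=0$. Integrals without limits extend over the whole range of their variable.

Let $K$ be a symmetric probability density on $[-1,1]$, and put

$$
C_K=\int t^2K(t)\,dt,\qquad L(t)=2\sqrt2\,K(\sqrt2\,t)-2^{-1/2}K(t/\sqrt2).
$$

Then $L$ is symmetric, $\int L=1$ and $\int t^2L(t)\,dt=-C_K$. For bandwidths $h_1,\ldots,h_d$, the boundary kernels of [7] are

$$
\begin{aligned}
K_{h_j}(x,v)&=[a_0(x)+a_1(x)(v-x)]\,h_j^{-1}K((v-x)/h_j),&& x,v\in I_j,\\
L_{h_k}(u,v)&=[c_0(v)+c_1(v)(v-u)]\,h_k^{-1}L((v-u)/h_k),&& u,v\in I_k.
\end{aligned}
$$

Their coefficients are determined by

$$
\int K_{h_j}(x,v)\,dv=1,\qquad \int (v-x)K_{h_j}(x,v)\,dv=0, \tag{2.2}
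$$

$$
\int L_{h_k}(u,v)\,du=1,\qquad \int (v-u)L_{h_k}(u,v)\,du=0. \tag{2.3}
$$

Write $C_{K,j,\ell}(x)=\int[(v-x)/h_j]^\ell K_{h_j}(x,v)\,dv$. On the set $I_j^-$ of points at distance at least $h_j$ from the ends of $I_j$, we have $C_{K,j,2}=C_K$.

Let $\widehat p_j(x)$, $\widehat p_j^*(x)$ and $\widehat p_j^{**}(x)$ be the averages $n^{-1}\sum_iK_{h_j}(x,X_j^i)(X_j^i-x)^\ell$ for $\ell=0,1,2$. With a function $\rho_j$ to be specified, define

$$
W_j^i(x)=K_{h_j}(x,X_j^i)[1-\rho_j(x)(X_j^i-x)],\qquad
\widetilde p_j=\frac1n\sum_{i=1}^nW_j^i=\widehat p_j-\rho_j\widehat p_j^*, \tag{2.4}
$$

$$
\check m_j(x)=\frac{1}{n\widetilde p_j(x)}\sum_{i=1}^nW_j^i(x)Y^i,\qquad
\widetilde p_{jk}(x,u)=\frac1n\sum_{i=1}^nW_j^i(x)L_{h_k}(u,X_k^i), \tag{2.5}
$$

$$
\widetilde m_j=\check m_j-\frac{\int\check m_j\widetilde p_j}{\int\widetilde p_j},\qquad
\widehat\pi_{jk}(x,u)=\frac{\widetilde p_{jk}(x,u)}{\widetilde p_j(x)}-\frac{\int\widetilde p_{jk}(y,u)\,dy}{\int\widetilde p_j}. \tag{2.6}
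$$

The estimate $(\widehat m_1,\ldots,\widehat m_d)$ is the solution of

$$
\widehat m_j(x)=\widetilde m_j(x)-\sum_{k\ne j}\int\widehat m_k(u)\widehat\pi_{jk}(x,u)\,du,\qquad j=1,\ldots,d. \tag{2.7}
$$

For $\rho_j=\widehat p_j^*/\widehat p_j^{**}$, the function $\check m_j$ is the intercept given by the local linear normal equations, and (2.4)–(2.7) are exactly the formulas of [7]. We truncate this ratio and take

$$
\rho_j(x)=\text{the point of }[-M_n,M_n]\text{ nearest to }\widehat p_j^*(x)/\widehat p_j^{**}(x), \tag{2.8}
$$

with $\rho_j(x)=0$ if $\widehat p_j^{**}(x)=0$. Here $M_n$ is any sequence with $M_n\to\infty$ and $M_n=o(n^{1/10})$, for example $M_n=\log n$.

THEOREM 2.1. *Suppose that* (A1)–(A5) *of Section* 3 *hold. With probability tending to one, the equations* (2.7) *have exactly one integrable solution. Uniformly for* $x\in I_j$, *it satisfies*

$$
\begin{aligned}
\widehat m_j(x)={}&m_j(x)+h_j^2\Big[\frac12C_{K,j,2}(x)m_j''(x)+\Delta_j\Big]\\
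&+\frac{1}{n\widehat p_j(x)}\sum_{i=1}^nK_{h_j}(x,X_j^i)\varepsilon^i+o_p(n^{-2/5}),
\end{aligned}\tag{2.9}
$$

*where*

$$
\Delta_j=-\frac12C_K\Big[\int m_jp_j''-2\int m_j\frac{(p_j')^2}{p_j}+\int m_j''p_j\Big].
$$

This is the expansion (2.13) of [7]. The next result shows that some modification of the ratio is unavoidable. It is not needed for the proof of the theorem.

PROPOSITION 2.1. *Suppose that* (A1)–(A5) *hold and that* $K>0$ *on* $(-1,1)$. *With probability tending to one,* $\widehat p_j^{**}$ *is negative at the ends of* $I_j$, *and* $(\widehat p_j^*)^2/\widehat p_j^{**}$ *is not integrable over* $I_j$.

Thus the local linear criterion (2.5) of [7] has no minimizer near the ends of $I_j$. If one uses its normal equations instead, the integral $\int\widetilde p_j$ in (2.6) does not exist. The simulations in [7] are not affected, because they use $K$ without boundary correction. Regularizing the denominator of a local linear smoother is a familiar device; see Fan [2] and Seifert and Gasser [9].

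The truncation changes very little. By (3.8) below, for every $\delta>0$, with probability tending to one it is inactive at all $x$ with $|C_{K,j,2}(x)|\ge\delta$. For small $\delta$, this includes all of $I_j^-$. Nor does the form of the truncation matter. Any other $\rho_j$ with $|\rho_j|\le M_n$ and $\widehat p_j^*-\rho_j\widehat p_j^{**}=o_p(n^{-2/5})$ uniformly gives the same expansion, with the same proof.

We close this section with the form of (2.7) on which the proof is based. For a vector $z\in\mathbb R^n$ and a function $f$, put

$$
S_jz=\frac{1}{n\widetilde p_j}\sum_{i=1}^nW_j^iz^i,\qquad
R_kf=\Big(\int f(u)L_{h_k}(u,X_k^i)\,du\Big)_{i=1}^n,\qquad
N_jf=f-\frac{\int f\widetilde p_j}{\int\widetilde p_j}.
$$

By (2.5) and (2.6), $\widetilde m_j=N_jS_jY$ and $\int f(u)\widehat\pi_{jk}(\cdot,u)\,du=N_jS_jR_kf$. So (2.7) reads

$$
\widehat m_j=N_jS_j\Big(Y-\sum_{k\ne j}R_k\widehat m_k\Big). \tag{2.10}
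$$

Note that $R_k$ and $S_j$ preserve constants and that $N_j$ annihilates them. In (2.10) the other components are removed from the data before the smoother $S_j$ is applied. Hence we never have to expand the marginal regression of $Y$ on $X_j$.

**3. Assumptions and proofs.**

3.1. *Assumptions.* The conditions are those of [7].

(A1) The symmetric density $K$ vanishes outside $[-1,1]$ and is Lipschitz continuous on $\mathbb R$.

(A2) On $I$, the density $p$ lies between two positive constants.

(A3) The errors have finite variance.

(A4) The functions $m_j$ and $p_j$ are twice continuously differentiable. For $j\neq k$, the derivative $\partial^2p_{jk}/\partial x_j^2$ exists and is continuous.

(A5) Each $n^{1/5}h_j$ is bounded away from zero and infinity.

By (A2) and (A4), $p_{jk}$ is bounded and has bounded second derivatives in each argument. Hence it is continuous, and this is all that we use about its smoothness.

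3.2. *Proof of Theorem* 2.1. Put $h=n^{-1/5}$, so that $n^{-2/5}=h^2$, $n^{-1/2}=h^{5/2}$ and $M_n=o(h^{-1/2})$. Throughout, $n$ is large, $C$ denotes a generic constant, and order symbols are uniform in the arguments of the functions. We write $\|\cdot\|_\infty$ for the supremum norm and $\|\cdot\|_2$ for the Lebesgue $L_2$ norm. Define

$$
\beta_j=\tfrac12h_j^2C_{K,j,2}m_j'',\qquad
\xi_j(x)=\frac1{np_j(x)}\sum_{i=1}^nK_{h_j}(x,X_j^i)\varepsilon^i,\qquad
\overline m_j=m_j+\beta_j+\xi_j .
$$

Also let $\mathbf m_j=(m_j(X_j^i))_{i=1}^n$ and $\pi_{jk}(x,u)=p_{jk}(x,u)/p_j(x)-p_k(u)$. We will see that $\inf\widetilde p_j>0$ with probability tending to one, so that $\|N_jf\|_\infty\le2\|f\|_\infty$. We will also show that, for $k\ne j$,

$$
S_j(\mathbf m_j+\varepsilon)=\overline m_j+o_p(h^2), \tag{3.1}
$$

$$
\sup_x\|\widehat\pi_{jk}(x,\cdot)-\pi_{jk}(x,\cdot)\|_2=o_p(1), \tag{3.2}
$$

$$
N_jS_j(\mathbf m_k-R_k\overline m_k)=o_p(h^2), \tag{3.3}
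$$

$$
N_j\overline m_j=\overline m_j+h_j^2\Delta_j+o_p(h^2). \tag{3.4}
$$

We first derive the theorem from these claims.

For a tuple $f=(f_1,\ldots,f_d)$ of bounded measurable functions, let the norm be the largest norm of a component. Put

$$
(Tf)_j=\sum_{k\ne j}\int f_k(u)\pi_{jk}(\cdot,u)\,du,
$$

and define $\widehat T$ in the same way with $\widehat\pi_{jk}$. Let $g=f+Tf$ and $F_j=f_j(X_j^1)$. Since $(Tf)_j(X_j^1)=\sum_{k\ne j}[E(F_k\mid X_j^1)-EF_k]$, we have

$$
\sum_jE[F_j\,g_j(X_j^1)]=\operatorname{var}\Big(\sum_jF_j\Big)+\sum_j(EF_j)^2 .
$$

By (A2), $p\ge c\prod_jp_j$ for some $0<c\le1$. Integrating $(\sum_jf_j-\sum_jEF_j)^2$ against both sides gives $\operatorname{var}(\sum_jF_j)\ge c\sum_j\operatorname{var}F_j$. So the right-hand side of the last display is at least $c\sum_jEF_j^2$, and the Cauchy–Schwarz inequality yields $\|f\|_2\le C\|g\|_\infty$. As the $\pi_{jk}$ are bounded,

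$$
\|f\|_\infty\le\|g\|_\infty+C\|f\|_2\le C\|f+Tf\|_\infty .
$$

By (3.2), the operator norm of $\widehat T-T$ for $\|\cdot\|_\infty$ is $o_p(1)$. Therefore, with probability tending to one,

$$
\|f\|_\infty\le C\|f+\widehat Tf\|_\infty\qquad\text{for all }f. \tag{3.5}
$$

The operator $\widehat T$ has finite rank, because each $R_k$ maps into $\mathbb R^n$. So the map $f\mapsto f+\widehat Tf$, which is injective by (3.5), is bijective. This shows that (2.7) has exactly one bounded solution. Every integrable solution is bounded, since $\widetilde m_j$ and $\widehat\pi_{jk}$ are.

Now take $f_j=\widehat m_j-N_j\overline m_j$. Constants drop out of (2.10), so (2.1) gives the identity

$$
(f+\widehat Tf)_j=N_j[S_j(\mathbf m_j+\varepsilon)-\overline m_j]+\sum_{k\ne j}N_jS_j(\mathbf m_k-R_k\overline m_k).
$$

The right-hand side is $o_p(h^2)$ by (3.1) and (3.3). From (3.5) and (3.4) we get $\widehat m_j=\overline m_j+h_j^2\Delta_j+o_p(h^2)$. This is (2.9), because the stochastic term there is $(p_j/\widehat p_j)\xi_j=\xi_j+O_p(h^3)$ by (3.8) and (3.11) below.

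We turn to the four claims.

*Bounds for kernel averages.* The kernels satisfy

$$
|K_{h_j}(x,v)|+|L_{h_k}(u,v')|\le C/h,\qquad |K_{h_j}(x,v)-K_{h_j}(x',v)|\le C|x-x'|/h^2 . \tag{3.6}
$$

This is checked at the end of the proof. Both kernels vanish unless their arguments are within $Ch$ of each other. So their absolute values have bounded integrals in either argument.

Let $\phi(x,v)$ be $|K_{h_j}(x,v)|$ or $K_{h_j}(x,v)[(v-x)/h_j]^\ell$ with $\ell\in\{0,1,2\}$. Let the pairs $(X^i,Z^i)$ be i.i.d., where $Z^i$ takes values in $\mathbb R$ or in $L_2(I_k)$ and $E(\|Z^i\|^2\mid X^i)\le\tau^2$. The number $\tau$ may depend on $n$. Then

$$
\sup_{x\in I_j}\Big\|\frac1n\sum_{i=1}^n\phi(x,X_j^i)Z^i-E\phi(x,X_j^1)Z^1\Big\|=O_p(\tau h^{3/2}). \tag{3.7}
$$

To see this, call the centered average $G(x)$. It is absolutely continuous, and $G'$ is the centered average formed with $\partial\phi/\partial x$. By (3.6), $|\phi|\le C/h$ and $|\partial\phi/\partial x|\le C/h^2$, and both vanish for $|v-x|>h_j$. Hence $E\|G(x)\|^2\le C\tau^2/(nh)$ and $E\|G'(x)\|^2\le C\tau^2/(nh^3)$. For an interval $J\subset I_j$ of length at most $h$ and a point $x_0\in J$, it follows that

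$$
E\sup_J\|G\|^2\le2E\|G(x_0)\|^2+2h\int_JE\|G'\|^2\le C\tau^2/(nh).
$$

Summing over $O(1/h)$ such intervals gives $E\sup\|G\|^2\le C\tau^2/(nh^2)=C\tau^2h^3$, which proves (3.7).

Take $Z^i=1$ in (3.7), and compute the means by Taylor expansion and (2.2). This gives

$$
\begin{aligned}
E\widehat p_j&=p_j+\tfrac12h_j^2C_{K,j,2}p_j''+o(h^2),&\qquad \widehat p_j&=p_j+O_p(h^{3/2}),\\
\widehat p_j^*&=h_j^2C_{K,j,2}p_j'+o_p(h^2),&\widehat p_j^{**}&=h_j^2C_{K,j,2}p_j+o_p(h^2).
\end{aligned}\tag{3.8}
$$

By (2.8), $\rho_j(x)$ minimizes $|\widehat p_j^*(x)-r\widehat p_j^{**}(x)|$ over $|r|\le M_n$. Comparison with $r=p_j'(x)/p_j(x)$ proves the first of the relations

$$
\widehat p_j^*-\rho_j\widehat p_j^{**}=o_p(h^2),\qquad \widetilde p_j=p_j+O_p(h^{3/2}). \tag{3.9}
$$

The second holds because $\rho_j\widehat p_j^*=O_p(M_nh^2)$. In particular, $\widetilde p_j$ is bounded away from zero with probability tending to one. On this event, since $M_nh\to0$,

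$$
|S_jz(x)|\le\frac Cn\sum_{i=1}^n|K_{h_j}(x,X_j^i)|\,|z^i|\qquad\text{for all }x,z. \tag{3.10}
$$

Moreover, $n^{-1}\sum_i|K_{h_j}(x,X_j^i)|=O_p(1)$ by (3.7). Finally, for every fixed bounded function $\psi$,

$$
\|\xi_j\|_\infty=O_p(h^{3/2}),\qquad\|\xi_j\|_2=O_p(h^2),\qquad\int\psi\xi_j=O_p(n^{-1/2}). \tag{3.11}
$$

The first bound is (3.7) with $Z^i=\varepsilon^i$. The second follows from $E\xi_j(x)^2\le C/(nh)$. The third holds because $\int\psi\xi_j$ is an average of i.i.d. centered variables with bounded variance.

*Proof of* (3.1). Expand $m_j(X_j^i)$ to second order around $x$, and bound the remainder by (3.10). With (3.8) and (3.9), this gives

$$
S_j\mathbf m_j=m_j+m_j'\,\frac{\widehat p_j^*-\rho_j\widehat p_j^{**}}{\widetilde p_j}+\frac{m_j''}2\,\frac{\widehat p_j^{**}+O_p(M_nh^3)}{\widetilde p_j}+o_p(h^2)=m_j+\beta_j+o_p(h^2).
$$

By (3.7) with $\ell=1$ and $Z^i=\varepsilon^i$, and by (3.9) and (3.11),

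$$
S_j\varepsilon=[p_j\xi_j+O_p(M_nh^{5/2})]/\widetilde p_j=\xi_j+o_p(h^2).
$$

*Proof of* (3.2). By (2.6) and (3.9), it suffices to show that $\sup_x\|\widetilde p_{jk}(x,\cdot)-p_{jk}(x,\cdot)\|_2=o_p(1)$. Put $Z^i=L_{h_k}(\cdot,X_k^i)$, so that $\|Z^i\|_2\le Ch^{-1/2}$. The part of $\widetilde p_{jk}(x,\cdot)$ that contains $\rho_j$ has norm $O_p(M_nh\cdot h^{-1/2})=o_p(1)$. By (3.7), the other part is within $O_p(h)$, in norm, of its mean

$$
\iint K_{h_j}(x,v)L_{h_k}(u,v')p_{jk}(v,v')\,dv\,dv'.
$$

This mean is bounded. If $u$ is at distance at least $3h_k$ from the ends of $I_k$, then $L_{h_k}(u,\cdot)$ is the uncorrected kernel and integrates to one. For these $u$ the mean is $p_{jk}(x,u)+o(1)$, by (2.2) and uniform continuity. The remaining $u$ form a set of measure $O(h)$.

*Proof of* (3.3). We have $\mathbf m_k-R_k\overline m_k=(b(X_k^i))_{i=1}^n-R_k\xi_k$, with the nonrandom function

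$$
b(v)=m_k(v)-\int(m_k+\beta_k)(u)L_{h_k}(u,v)\,du .
$$

Taylor expansion and (2.3) give $b=O(h^2)$. If $v$ is at distance at least $3h_k$ from the ends of $I_k$, they give

$$
b(v)=-\tfrac12h_k^2m_k''(v)\Big[\int t^2L(t)\,dt+C_K\Big]+o(h^2)=o(h^2).
$$

Hence $\int|b|=o(h^2)$. Apply (3.10), and then (3.7) with $\phi=|K_{h_j}|$ and $Z^i=|b(X_k^i)|$. Since $p_{jk}$ is bounded, $S_j$ maps the vector $(b(X_k^i))_{i=1}^n$ to a function that is bounded by $C\int|b|+O_p(h^{7/2})=o_p(h^2)$.

For the noise, (3.2) and (3.11) give

$$
N_jS_jR_k\xi_k(x)=\int\xi_k(u)\pi_{jk}(x,u)\,du+o_p(h^2).
$$

Fix $\delta>0$. By continuity, there are finitely many points $x_l$ such that each $\pi_{jk}(x,\cdot)$ is within $\delta$ of some $\pi_{jk}(x_l,\cdot)$ in $L_2$. By (3.11), the last integral is at most $O_p(n^{-1/2})+\delta\|\xi_k\|_2$ in absolute value. It is therefore $o_p(h^2)$, since $\|\xi_k\|_2=O_p(h^2)$ and $\delta$ is arbitrary.

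*Proof of* (3.4). Since $\int\widetilde p_j=1+o_p(1)$, we must show that

$$
\int m_j\widehat p_j-\int m_j\rho_j\widehat p_j^*+\int(\beta_j+\xi_j)\widetilde p_j=-h_j^2\Delta_j+o_p(h^2).
$$

Recall that $C_{K,j,2}$ is bounded and equals $C_K$ outside a set of measure $2h_j$. The first integral is an average of bounded i.i.d. variables, so it is within $O_p(n^{-1/2})$ of its mean. By (3.8) and $\int m_jp_j=0$, this mean is $\frac12C_Kh_j^2\int m_jp_j''+o(h^2)$.

On $I_j^-$, (3.8) and (3.9) give $\rho_j=p_j'/p_j+o_p(1)$. The rest of $I_j$ contributes $O_p(M_nh^3)$ to the second integral. So this integral is $C_Kh_j^2\int m_j(p_j')^2/p_j+o_p(h^2)$.

By (3.9) and (3.11), the third integral is $\int\beta_jp_j+o_p(h^2)=\frac12C_Kh_j^2\int m_j''p_j+o_p(h^2)$. Combining the three terms gives the claim.

*Proof of* (3.6). Solving (2.2) gives

$$
K_{h_j}(x,v)=\frac{\mu_2-\mu_1t}{\mu_0\mu_2-\mu_1^2}\,\frac{K(t)}{h_j},\qquad t=\frac{v-x}{h_j},
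$$

where $\mu_\ell$ is the $\ell$th moment of $K$ over $A=\{t:x+h_jt\in I_j\}$. These moments are bounded, and they are Lipschitz in $x$ with constant $C/h$. The denominator $\mu_0\mu_2-\mu_1^2$ equals $\frac12\iint_{A\times A}(t-t')^2K(t)K(t')\,dt\,dt'$. It is bounded away from zero, because $A$ contains $[0,1]$ or $[-1,0]$. With (A1), this gives the bounds for $K_{h_j}$.

The same formula holds for $L_{h_k}$, with $L$ in place of $K$. Up to a reflection, its moments are taken over $(-\infty,s]$ for some $s\in[0,\sqrt2]$. With $H_\ell(s)=\int_{-\infty}^st^\ell K(t)\,dt$, they are

$$
\begin{aligned}
\mu_0&=2H_0(\sqrt2s)-H_0(s/\sqrt2)\ge\tfrac12,\\
\mu_1&=\sqrt2\,[H_1(\sqrt2s)-H_1(s/\sqrt2)],\\
\mu_2&=H_2(\sqrt2s)-2H_2(s/\sqrt2)\le C_K-C_K=0.
\end{aligned}
$$

If $\mu_2=0$, then all the mass of $K$ on $(0,\infty)$ lies in $[s/\sqrt2,\sqrt2s]$, and so $\mu_1>0$. Thus $\mu_0\mu_2-\mu_1^2$ is negative for every $s$. Being continuous in $s$, it is bounded away from zero. This gives (3.6), and Theorem 2.1 is proved. $\square$

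3.3. *Proof of Proposition* 2.1. By symmetry we may consider the left end of $I_j$, which we take to be $0$. For $0\le s\le1$, put $\mu_\ell=\int_{-s}^1t^\ell K(t)\,dt$. Then

$$
C_{K,j,2}(sh_j)=\frac{\mu_2^2-\mu_1\mu_3}{\mu_0\mu_2-\mu_1^2}.
$$

The numerator is negative at $s=0$ by the Cauchy–Schwarz inequality, and it equals $C_K^2$ at $s=1$. Its derivative $K(s)(2s^2\mu_2+s\mu_3+s^3\mu_1)$ is positive on $(0,1)$. So it changes sign at a single point $s_0\in(0,1)$. By (3.8), $\widehat p_j^{**}(0)<0$ with probability tending to one. Likewise, for each small $\delta>0$, with probability tending to one $\widehat p_j^{**}$ has a zero in $J=[(s_0-\delta)h_j,(s_0+\delta)h_j]$.

Since $\widehat p_j^{**}$ is Lipschitz continuous, $(\widehat p_j^*)^2/\widehat p_j^{**}$ is not integrable if $\widehat p_j^*$ is nonzero at this point. It therefore suffices to show that

$$
U=h_j^{-3}\big[\widehat p_j^*-(p_j'/p_j)\widehat p_j^{**}\big]
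$$

has a zero in $J$ with probability at most $C\sqrt\delta+o(1)$, where $C$ does not depend on $\delta$.

Put $x_0=s_0h_j$. As in the proof of (3.7), $\operatorname{var}U'(x)\le Ch^{-2}$. Taylor expansion gives

$$
EU=C_{K,j,3}\big[\tfrac12p_j''-(p_j')^2/p_j\big]+o(1),
$$

and $C_{K,j,3}(sh_j)$ is a fixed Lipschitz function of $s$. Hence $E\sup_J|U-U(x_0)|\le C\delta+o(1)$. By Markov's inequality, this supremum exceeds $\sqrt\delta$ with probability at most $C\sqrt\delta+o(1)$.

On the other hand, $U(x_0)$ is a sum of $n$ i.i.d. terms, each bounded by $Ch^2$. Its variance is of exact order $(nh^5)^{-1}=1$. By the central limit theorem, $P(|U(x_0)|\le\sqrt\delta)\le C\sqrt\delta+o(1)$. Outside these two events, $U$ has no zero in $J$. $\square$
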